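\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rot}{rot}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The longest gap: an elementary proof that mapping class groups
have no $C^1$ actions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parwani proved that every $C^1$ action on the circle of the mapping class
group of a surface of genus at least $6$ is trivial. His proof rests on a
theorem of Deroin, Kleptsyn and Navas from random dynamics. We replace that
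theorem by one elementary step: among finitely many circle homeomorphisms,
choose a longest arc on which one of them has no fixed point. The same step
proves Parwani's theorems on direct products. It also lowers the genus bound
to the optimal value $3$, for any number of punctures and boundary components.
\end{abstract}

\section{Introduction}

Let $S$ be a connected orientable surface of finite genus with finitely many
punctures and boundary components. As in \cite{P}, its mapping class group
$\Mod(S)$ fixes each puncture and fixes the boundary pointwise. We give new
proofs of the main results of \cite{P}.

\begin{theorem}[Parwani]\label{A}
If $S$ has genus at least $6$, then every $C^1$ action of $\Mod(S)$ on the
circle is trivial.
\end{theorem}

\begin{theorem}[Parwani]\label{B}
Let $G$ and $H$ be finitely generated groups, and let $G\times H$ act on the
circle by $C^1$ diffeomorphisms.
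\begin{enumerate}
\item[(i)] If $G$ and $H$ are perfect, then one of them acts trivially.
\item[(ii)] If $H^1(N,\R)=0$ for every finite index normal subgroup $N$ of $G$
or of $H$, then one of $G,H$ acts through a finite group.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
Farb and Franks \cite{FF} treated $C^2$ actions, for genus at least $3$, no
boundary and at most one puncture. Parwani deduced Theorem~\ref{A} from
Theorem~\ref{B}(i). His proof, like its sequel \cite{P2}, finds a global fixed
point for a subgroup and then applies Thurston's stability theorem \cite{T}.
The difficulty is to find the fixed point. For this he uses invariant measures
and the theorem of Deroin, Kleptsyn and Navas \cite{DKN} that a countable
subgroup of $\Diff^1_+(S^1)$ with no invariant probability measure contains an
element with a nonempty finite set of fixed points, all hyperbolic.

Mann and Wolff \cite{MW} proved triviality of $C^1$ actions for genus at least
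$3$, one marked point and no boundary. They deduce it from a classification of
$C^0$ actions, which uses Euler numbers, a rigidity theorem for surface groups,
and normal generation by torsion elements. It does not cover surfaces with
boundary.

The closest topological result is due to Matsumoto
\cite[Proposition 3.1]{M}: if two conjugate nonabelian simple subgroups of
$\Homeo_+(S^1)$ commute, then each has a global fixed point. His argument uses
the structure of minimal sets and H\"older's theorem, and it can be adapted to
prove Theorem~\ref{B}.

\paragraph{What is new.}
Our proof of Theorem~\ref{A} obtains the fixed point directly from
Lemma~\ref{gap}, whose proof is one paragraph comparing lengths of arcs. It
uses no random dynamics, invariant measures, minimal sets, Euler numbers or
H\"older's theorem, and it does not pass through Theorem~\ref{B}. We also
include the short proof of Thurston stability. Thus we quote only textbook
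facts on rotation numbers and Dehn twists, stated below. The proof of
Theorem~\ref{A} is complete at the end of Section~\ref{sec:A}.

The last two sections are independent further applications of
Lemma~\ref{gap}. Section~\ref{sec:B} proves Theorem~\ref{B}, and
Section~\ref{sec:C} proves the following sharp form of Theorem~\ref{A}.

\begin{theorem}\label{C}
For $n\ge7$, every homomorphism from the braid group $B_n$ to
$\Diff^1_+(S^1)$ has cyclic image. If $S$ has genus at least $3$, then every
$C^1$ action of $\Mod(S)$ on the circle is trivial.
\end{theorem}

To my knowledge the first assertion is new, and so is the second in genus
$3$, $4$ and $5$ when $S$ has boundary or more than one puncture. The bound
$3$ is optimal: in genus $2$ the abelianization of $\Mod(S)$ is $\Z/10\Z$
\cite{K}, which acts by rotations.

\paragraph{Rotation numbers.}
We use the following facts; see \cite{G} or \cite[\S2.2]{FF}. A lift
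$F\colon\R\to\R$ of $f\in\Homeo_+(\R/\Z)$ has a translation number $\tau(F)$,
characterized by
\begin{equation}\label{tau}
|F^n(x)-x-n\tau(F)|\le 1\qquad(x\in\R,\ n\ge1).
\end{equation}
The rotation number $\rot(f)=\tau(F)\bmod 1$ is invariant under conjugation in
$\Homeo_+(S^1)$, is additive on commuting pairs, and vanishes exactly when $f$
has a fixed point. In that case every periodic point of $f$ is fixed.

\paragraph{Dehn twists.}
We use the following facts for $S$ of genus at least $3$; see \cite{K} and
\cite[Chapters 3--5]{FM}. Curves are simple and closed, and all twists have
the same handedness.
\begin{enumerate}
\item[(D1)] The twists about nonseparating curves are all conjugate in
$\Mod(S)$, and finitely many of them generate $\Mod(S)$.
\item[(D2)] (Lantern relation.) There are seven twists about nonseparating
curves with $s_0s_1s_2s_3=xyz$, where each $s_i$ commutes with all seven. They
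are supported in a four-holed sphere with connected complement.
\end{enumerate}

\section{Two lemmas}

Suppose $f\in\Homeo_+(S^1)$ has a fixed point. A \emph{gap} of $f$ is a
component of the complement of its fixed set. The gaps of $f$ are disjoint
open arcs, so only finitely many are longer than a given $\varepsilon>0$.
Every homeomorphism commuting with $f$ permutes them.

\begin{lemma}[Longest gap]\label{gap}
Let $\mathcal F$ be a nonempty finite subset of $\Homeo_+(S^1)$, each member
of which has a fixed point. Then there are $f\in\mathcal F$ and $u\in S^1$
such that every $g\in\mathcal F$ commuting with $f$ fixes $u$.

In particular, if $\mathcal F=\mathcal F_1\cup\mathcal F_2$ and every member
of $\mathcal F_1$ commutes with every member of $\mathcal F_2$, then
$\mathcal F_1$ or $\mathcal F_2$ has a common fixed point.
\end{lemma}

\begin{proof}
We may assume $\mathcal F\neq\{\mathrm{id}\}$. Among all gaps of all members
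of $\mathcal F$ choose a longest one, say the gap $I$ of $f$, and let $u$ be
its left endpoint. Suppose that $g\in\mathcal F$ commutes with $f$ and moves
$u$. Then $g(I)$ is a gap of $f$ with a different left endpoint, so it is
disjoint from $I$. Hence $g$ moves every point of $I\cup\{u\}$. Since $g$ has
a fixed point, this arc lies in a gap of $g$. That gap is open, so it extends
past $u$ and is longer than $I$, a contradiction.
\end{proof}

The underlying fact, that gaps of commuting maps are nested or disjoint, is
well known; see \cite[Lemma 2.3]{KKR}. Maximal intervals are used for other
purposes in \cite{FF,KKR}.

The second lemma is classical, and we recall its standard proof. It is the
only place where differentiability is used.

\begin{lemma}[Thurston \cite{T}]\label{stab}
Let $P\le\Diff^1_+(S^1)$ be finitely generated, with $\Hom(P,\R)=0$. If $P$
has a global fixed point, then $P$ is trivial.
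\end{lemma}

\begin{proof}
Otherwise the fixed set of $P$ has a boundary point. Call it $0$ in a local
coordinate, and choose $x_n\to0$ not fixed by $P$. The homomorphism
$g\mapsto\log g'(0)$ vanishes, so $g'(0)=1$ for all $g\in P$. Let $\Sigma$ be
a finite symmetric generating set, and put
\[
d_n(g)=g(x_n)-x_n,\qquad m_n=\max_{s\in\Sigma}|d_n(s)|>0 .
\]
Pass to a subsequence on which $d_n(s)/m_n$ converges for each $s\in\Sigma$.
For $g,h\in P$, the mean value theorem gives
\[
d_n(gh)=d_n(g)+g'(\xi_n)\,d_n(h)
\]
with $\xi_n$ between $x_n$ and $h(x_n)$, so that $g'(\xi_n)\to1$. By induction
on word length, $\varphi(g)=\lim d_n(g)/m_n$ exists for all $g\in P$, and
$\varphi\colon P\to\R$ is a homomorphism. But
$\max_{s\in\Sigma}|\varphi(s)|=1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

Call an element of a group \emph{balanced} if it has the form $xy^{-1}$, where
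$x$ and $y$ commute and are conjugate in the group. A balanced element dies in
the abelianization. It also has a fixed point in every orientation preserving
action on the circle, because
\[
\rot(xy^{-1})=\rot(x)-\rot(y)=0 .
\]
(This way of producing fixed points is used in \cite{FF}.) In genus at least
$3$ we can rewrite (D2) as
\[
s_0=(xs_1^{-1})(ys_2^{-1})(zs_3^{-1}).
\]
So by (D1), \emph{in genus at least $3$ the mapping class group is generated
by finitely many balanced elements}. In particular it is perfect (this is
Harer's proof of that fact; see \cite[\S5.1]{FM}), and its actions on the
circle preserve orientation.

Now let $S$ have genus at least $6$, and let $\Mod(S)$ act by $C^1$
diffeomorphisms. Choose disjoint compact subsurfaces $M_1,M_2\subset S$, each
of genus $3$ with one boundary component. Extension by the identity gives
commuting actions of $\Mod(M_1)$ and $\Mod(M_2)$. Let $\mathcal F_i$ be the
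image in $\Diff^1_+(S^1)$ of a finite set of balanced generators of
$\Mod(M_i)$.

By Lemma~\ref{gap}, one of the groups $\Mod(M_i)$ has a global fixed point. It
is finitely generated and perfect, so by Lemma~\ref{stab} it acts trivially.
Thus a twist about some nonseparating curve of $S$ acts trivially. By (D1), so
does all of $\Mod(S)$. \qed

\section{Proof of Theorem \ref{B}}\label{sec:B}

For general groups we have no balanced generators, and we use compactness
instead. The next proof follows the outline of \cite[Proposition 3.1]{M}, with
Lemma~\ref{gap} in place of minimal sets. Its last step is the classical
inequality behind H\"older's theorem.

\begin{proposition}\label{comm}
Let $G,H\le\Homeo_+(S^1)$ commute with each other. Then on one of the two
groups, $\rot$ is a homomorphism whose kernel has a global fixed point.
\end{proposition}

\begin{proof}
Let $G_0\subset G$ and $H_0\subset H$ be the sets of elements that have a
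fixed point. If neither set had a common fixed point, then by compactness each
would contain a finite subset with no common fixed point, contrary to
Lemma~\ref{gap}. So we may assume that the common fixed set $K$ of $G_0$ is
nonempty. It is $G$-invariant, since $G_0$ is invariant under conjugation. It
remains to show that $\rot$ is additive on $G$.

Let $\widetilde K\subset\R$ be the preimage of $K$, let $U,V$ be lifts of two
elements of $G$, and put $W=(VU)^{-1}UV$. If $W$ has no fixed point, then
$UV<VU$ everywhere or $UV>VU$ everywhere. If $W$ has a fixed point, then it
moves each point of $\R$ by less than $1$. It also covers an element of $G_0$,
so it moves each point of $\widetilde K$ by an integer. Hence $UV=VU$ on
$\widetilde K$.

In either case we may assume $UV\le VU$ on $\widetilde K$, since exchanging
$U$ and $V$ does not change $\tau(UV)$. Both maps are increasing and preserve
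$\widetilde K$, so repeatedly swapping adjacent letters gives
\[
U^nV^n(x)\le (UV)^n(x)\le V^nU^n(x)\qquad(x\in\widetilde K).
\]
Divide by $n$ and use \eqref{tau} to get $\tau(UV)=\tau(U)+\tau(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $G^+\le G$ and $H^+\le H$ be the subgroups, of index at most $2$, that
preserve orientation. Apply Proposition~\ref{comm} to their images. By
symmetry we may assume that $\rot\colon G^+\to\R/\Z$ is a homomorphism whose
kernel $N$ has a global fixed point.

In case (i), $G=G^+=N$ because $G$ is perfect, and Lemma~\ref{stab} shows that
$G$ acts trivially.

In case (ii), $G^+$ is finitely generated and
$\Hom(G^+,\R)=H^1(G^+,\R)=0$, so its abelianization is finite. Thus $N$ has
finite index in $G$, and is finitely generated. It is normal in $G$, since it
consists of the elements that preserve orientation and have a fixed point.
Hence $\Hom(N,\R)=0$, and $N$ acts trivially by Lemma~\ref{stab}.
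\end{proof}

\section{The sharp genus bound}\label{sec:C}

To reach genus $3$ we apply Lemma~\ref{gap} to seven maps arranged in a cycle,
instead of two commuting families.

\begin{proposition}\label{braid}
Let $t_1,\dots,t_6\in\Diff^1_+(S^1)$ satisfy the braid relations
\[
t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad t_it_j=t_jt_i\quad(|i-j|\ge2).
\]
Then $t_1=\dots=t_6$.
\end{proposition}

\begin{proof}
Put $\delta=t_1\cdots t_6$ and $t_7=\delta t_6\delta^{-1}$. The relations give
$\delta t_i=t_{i+1}\delta$ for $1\le i\le5$, and hence
\[
\delta^2t_6=t_1(t_2\cdots t_6)\,\delta\, t_6
=t_1\,\delta\,(t_1\cdots t_5)\,t_6=t_1\delta^2 .
\]
So conjugation by $\delta$ permutes $t_1,\dots,t_7$ cyclically. Write
$(a,b,c,d)=(t_3,t_4,t_5,t_6)$ and
\[
P=\langle ac^{-1},\ ad^{-1},\ bd^{-1}\rangle\ \le\ B=\langle a,b,c,d\rangle .
\]
The three generators of $P$ are balanced, so each has a fixed point. The group
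$B$ commutes with $t_1$.

\smallskip\noindent
\emph{Step 1: $P$ is perfect.}
(This is essentially due to Gorin and Lin \cite{GL}. Perfect subgroups of
braid groups are also combined with Thurston stability in \cite{ST}.)
The group $P$ contains $xy^{-1}$ and $x^{-1}y$ when $x,y$ are consecutive in
the list $c,a,d,b$, since such pairs commute. By telescoping, it contains them
for all $x,y\in\{a,b,c,d\}$.

Let $p=xy^{-1}$ be one of the three generators, let $z\in\{a,b,c,d\}$, and let
$e=\pm1$. As $x$ commutes with $p$, conjugating $p$ by $z^e$ is the same as
conjugating it by $z^ex^{-e}\in P$. Therefore $P$ is normal in $B$, and
$P/[P,P]$ is central in $B/[P,P]$. Since $B/P$ is cyclic, $B/[P,P]$ is
abelian. The braid relations force $a=b=c=d$ in this quotient, so $P=[P,P]$.

\smallskip\noindent
\emph{Step 2: $P$ has a global fixed point.}
Suppose first that $t_1^q$ has a fixed point for some $q\ge1$. Apply
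Lemma~\ref{gap} to $\{t_1^q,\dots,t_7^q\}$. Replacing the resulting pair
$(f,u)$ by $(\delta^kf\delta^{-k},\delta^k(u))$ for suitable $k$, we may assume
$f=t_1^q$. Then $a^q,b^q,c^q,d^q$ all fix $u$. For each generator $p=xy^{-1}$
of $P$, the map $p^q=x^qy^{-q}$ thus fixes $u$. Since $p$ has a fixed point,
its periodic point $u$ is fixed.

Suppose instead that $t_1$ has no periodic point, and let $u$ be an
accumulation point of a $t_1$-orbit. Let $I$ be a gap of a generator $p$ of
$P$. The arcs $t_1^k(I)$, $k\in\Z$, are gaps of $p$ with distinct left
endpoints, so they are pairwise disjoint. The orbit therefore meets $I$ at
most once, and $u\notin I$. Again each generator of $P$ fixes $u$.

\smallskip
By Lemma~\ref{stab}, $P$ is trivial. So $t_3=t_4$, and conjugating by powers
of $\delta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For $B_n$, apply Proposition~\ref{braid} to each set of six consecutive
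standard generators.

For $\Mod(S)$ we need three more textbook facts \cite[\S1.3, \S3.5 and
\S4.1]{FM}. A \emph{chain} is a sequence of curves in which consecutive curves
meet transversely in one point and all other pairs are disjoint. First, the
twists about a chain satisfy the braid relations. Second, in genus at least
$3$, any two curves meeting transversely in one point extend to a chain of
six. Third, any two nonseparating curves are joined by a sequence of curves in
which consecutive ones meet transversely in one point.

Let $S$ have genus at least $3$. By Section~\ref{sec:A}, $\Mod(S)$ is perfect,
so any $C^1$ action preserves orientation. By Proposition~\ref{braid} and the
first two facts, twists about two curves meeting once act in the same way. By
the third fact, all twists about nonseparating curves act in the same way. By
(D1) the image of $\Mod(S)$ is cyclic. Being perfect, it is trivial.
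\end{proof}

\end{document}
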